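# A lossless composition theorem for decision trees and gap-free boosting of junta testers

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a strong composition theorem for distributional decision tree complexity that loses nothing, not even a constant factor. The error–depth tradeoff of a function $f$ determines a distribution of *prices*. We show that approximating $g\circ f$ is at least as expensive as approximating $g$ when each input bit must be bought at an independent random price. This holds for every $f$, $g$, input distribution and error level. For every $g$ it is the best lower bound that follows from the tradeoff of $f$.

As consequences we obtain strong composition theorems in terms of noise stability, for both depth and size. For symmetric $g$, the amplification factor is $(1-\delta)k$ for any $\delta>0$. This answers the question of Blanc, Koch, Strassle and Tan of finding the right analogue for decision trees of their theorem for juntas.

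We also answer their question of whether tolerant junta testers can be boosted without a gap in junta size. Any tester that distinguishes distance $\frac14$ from distance $\frac13$ yields one that distinguishes $\varepsilon$ from $1.6\varepsilon$, with the same junta size in the Yes and No cases.

## 1 Introduction

Suppose a function $f$ is mildly hard to approximate. Hardness amplification asks for a combining function $g$ such that
$$(g\circ f)(x^{(1)},\dots,x^{(k)})=g\big(f(x^{(1)}),\dots,f(x^{(k)})\big)$$
is very hard to approximate. A *strong* composition theorem asks for more: $g\circ f$ should remain very hard for algorithms with far greater resources than those that failed on $f$.

Blanc, Koch, Strassle and Tan [BKST23] proved such a theorem for juntas, governed by the noise stability of $g$, and used it to boost property testers. A junta fixes its queries in advance. They asked for the right statement when queries are adaptive, that is, for decision trees. A decision tree chooses both how hard to work on each block and which blocks to work on in light of what it has seen, and natural conjectures fail as a result [Sha04]. They also asked whether the gap between junta sizes $r$ and $1.001r$ introduced by their booster can be avoided.

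**This work.** We answer both questions. For decision trees we show that the inner function can be replaced by a single bit with a random price (Theorem 1). For juntas we give a composition in which all copies of $f$ must use the same set of variables, and this removes the gap (Theorem 2).

## 2 Our results and techniques

Throughout, $f:\{\pm1\}^n\to\{\pm1\}$ and $g:\{\pm1\}^k\to\{\pm1\}$ are arbitrary, $\mathcal D$ is an arbitrary distribution on $\{\pm1\}^n$, and $\mu=\mathbb E_{\mathcal D}[f]$. For a possibly randomized decision tree $T$, let $\mathrm{cost}(T)$ be its expected number of queries and $\mathrm{err}(T)$ its error. Its *advantage* is $1-2\,\mathrm{err}(T)$. We write $\overline D_{\mathcal D}(f,\varepsilon)$ for the least cost of a tree with error at most $\varepsilon$. *Depth* always means the worst-case number of queries. Trees for $g\circ f$ are evaluated under $\mathcal D^k$.

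### 2.1 First main result: A lossless composition theorem for decision trees

#### 2.1.1 Context and motivation: Two natural statements that fail

**Conjecture 1.** *If trees of depth $s$ have error at least $\varepsilon$ on $f$, then $\mathrm{XOR}_k\circ f$ is very hard for trees of depth $\Omega(ks)$.*

Shaltiel [Sha04] showed that this fails. Let a short header reveal $f$ with probability $1-2\varepsilon$, and otherwise let $f$ be a parity of $s+1$ bits. Then about $2\varepsilon ks+O(k)$ queries suffice to evaluate every block. So we must account for how the hardness of $f$ is spread over its inputs.

**Conjecture 2.** *If $g$ is noise sensitive, then $g\circ f$ requires $\Omega(k\cdot\overline D_{\mathcal D}(f,\varepsilon))$ queries.*

This also fails. The Tribes function is noise sensitive, but on uniform inputs it can be evaluated with $O(k/\log k)$ expected queries. Taking $f$ to be a parity gives a counterexample. So the relevant parameter of $g$ must itself be adaptive.

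#### 2.1.2 Our composition theorem

The following two definitions address these two failures.

**Definition (Price distribution).** The *price distribution* $\boldsymbol\tau_f$ of $f$ under $\mathcal D$ is the nonnegative random variable satisfying
$$\mathbb E[\min(\theta,\boldsymbol\tau_f)]=\min_T\{\mathrm{cost}(T)+2\theta\,\mathrm{err}(T)\}\qquad\text{for all }\theta>0.$$

Concretely, the function $\varepsilon\mapsto\overline D_{\mathcal D}(f,\varepsilon)$ is convex and piecewise linear. Each piece on which the error drops by $\Delta$ at an additional cost $\ell>0$ contributes the price $\ell/(2\Delta)$ with probability $2\Delta$. The remaining probability $|\mu|$ is placed on price $0$.

**Definition (Priced query complexity).** Let $\boldsymbol\tau\ge0$ have finite support, with $\Pr[\boldsymbol\tau>0]\le1-|\mu|$. Draw independent pairs $(\mathbf y_i,\boldsymbol\tau_i)$ for $i\in[k]$, where

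- $\mathbf y_i\in\{\pm1\}$ has mean $\mu$, and $\boldsymbol\tau_i$ is a copy of $\boldsymbol\tau$;
- $\mathbf y_i$ is uniform conditioned on any positive value of $\boldsymbol\tau_i$.

A *priced algorithm* sees all the prices and adaptively buys bits, paying $\boldsymbol\tau_i$ for $\mathbf y_i$. We write $\overline D_{\mu,\boldsymbol\tau}(g,\varepsilon)$ for the least expected payment of a priced algorithm that computes $g(\mathbf y)$ with error at most $\varepsilon$.

> **Theorem 1 (Part I: Composition is at least as hard as buying bits).** For all $f$, $\mathcal D$, $g$ and $\varepsilon\ge0$,
> $$\overline D_{\mathcal D^k}(g\circ f,\varepsilon)\ \ge\ \overline D_{\mu,\boldsymbol\tau_f}(g,\varepsilon).$$

> **Theorem 1 (Part II: Optimality).** For all $f$ and $\mathcal D$ there are functions $f_M$ with mean $\mu$ under distributions $\mathcal D_M$ such that, for all $g$ and $\varepsilon$, as $M\to\infty$,
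> $$\tfrac1M\overline D_{\mathcal D_M}(f_M,\varepsilon)\to\overline D_{\mathcal D}(f,\varepsilon)\qquad\text{and}\qquad\tfrac1M\overline D_{\mathcal D_M^k}(g\circ f_M,\varepsilon)\to\overline D_{\mu,\boldsymbol\tau_f}(g,\varepsilon).$$

Thus, up to scaling, each mean and tradeoff has an easiest inner function. It is easiest for all outer functions at once.

**Corollary: A strong version of O'Donnell's theorem.** Suppose there is a single positive price, occurring with probability $p$. Call the bits with that price *erased*. Let $A_p(g,q)$ be the best advantage on $g$ of an algorithm that sees all the other bits and adaptively reads at most $q$ erased bits. For $\mu=0$, the quantity $A_p(g,0)$ is O'Donnell's expected bias [OD02], normalized as an advantage.

**Corollary 1.** *Let $q\ge0$ be an integer.*

1. *If all trees of depth $s$ have error at least $\varepsilon$ on $f$, then all trees of depth $qs$ have advantage at most $A_{2\varepsilon}(g,q)$ on $g\circ f$.*
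2. *If $s>2n$ and all trees with at most $s$ leaves have error at least $\varepsilon$ on $f$, then all trees with at most $(s/2n)^q$ leaves have advantage at most $A_{2\varepsilon}(g,q)+2n/s$ on $g\circ f$.*

*Moreover, $A_{2\varepsilon}(g,q)\le2\sqrt{\mathrm{Stab}_{\mu,1-2\varepsilon/q}(g)}$ for $q\ge2$.*

So for every $g$, we can multiply the depth by $q$ if we divide the noise rate by $q$.

**Symmetric functions.** For symmetric $g$ we obtain nearly the full factor of $k$ at noise rate $\Omega(\varepsilon)$.

**Corollary 2.** *Let $g$ be symmetric, $\varepsilon>0$, $\delta\in(0,1)$ and $d=\overline D_{\mathcal D}(f,\varepsilon)>0$. Every tree of depth $(1-\delta)kd$ has advantage at most*
$$\sqrt{\mathrm{Stab}_{\mu,1-\delta\varepsilon/2}(g)}+2e^{-\delta^2\varepsilon k/16}$$
*on $g\circ f$.*

In the other direction, for $\mu=0$, expected cost $kd$ suffices for advantage $\mathrm{Stab}_{0,(1-2\varepsilon)^2}(g)$. One runs the best tree on each block and combines the outputs as in [BKST23].

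**Techniques.** We simulate a tree for $g\circ f$ while postponing the purchase of each label $\mathbf y_i$. Until a label is bought, the answers in its block must not depend on it. We call the probability mass for which this is still the case the *reserve*.

Keeping the reserve as large as possible after each query can be very expensive. We instead require that the reserve, with its prices, be no harder than the remaining task of computing $f$. Linear programming duality shows that this invariant can be restored after each query by spending at most the cost of that query.

### 2.2 Second main result: Boosting junta testers without a gap

Let $\mathrm{Adv}_{\mathcal D}(f,r)$ be the best advantage of an $r$-junta on $f$. The gap in the booster of [BKST23] arises because a junta for $\mathrm{XOR}_t\circ f$ may divide its variables unevenly among the $t$ blocks. We encode the input so that it cannot.

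> **Theorem 2 (A lossless XOR lemma for juntas).** For all integers $r,t\ge1$ and $\eta\in(0,1)$ there are an integer $R=O(r^2(t+\log(r/\eta)))$ and an explicit map $(f,\mathcal D)\mapsto(F,\mathcal D')$ such that
> $$\mathrm{Adv}_{\mathcal D}(f,r)^t\ \le\ \mathrm{Adv}_{\mathcal D'}(F,R)\ \le\ \mathrm{Adv}_{\mathcal D}(f,r)^t+\eta.$$
> A query to $F$ takes $t$ queries to $f$, and a sample from $\mathcal D'$ takes $t$ samples from $\mathcal D$. If $\mathcal D$ is uniform, then so is $\mathcal D'$.

**Corollary 3.** *Fix $0<\alpha<\beta<\frac12$ and $c>\ln(1-2\beta)/\ln(1-2\alpha)$. Suppose a $Q(r)$-query tester distinguishes functions that are $\alpha$-close to an $r$-junta from those that are $\beta$-far from every $r$-junta. Then for all sufficiently small $\varepsilon$, there is a tester making $O(1/\varepsilon)\cdot Q\big(O(r^2(1/\varepsilon+\log r))\big)$ queries that distinguishes between*

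- *Yes: $f$ is $\varepsilon$-close to an $r$-junta;*
- *No: $f$ is $c\varepsilon$-far from every $r$-junta.*

*This holds in both the uniform and the distribution-free settings.*

For $(\alpha,\beta)=(\frac14,\frac13)$ we may take $c=1.6$. The No case in [BKST23] was "$\Omega(\varepsilon)$-far from every $1.001r$-junta".

## 3 Other related work

**XOR lemmas and direct sums.** Shaltiel [Sha04] and Drucker [Dru12] proved XOR lemmas for decision trees. Expected cost is central to the later direct sum, direct product and XOR theorems of [BB19, BKLS20, BKST24, BDB25]. In particular, [BKST24] proves a distributional direct sum theorem using Impagliazzo's hardcore lemma [Imp95]. Our contribution is the treatment of arbitrary outer functions and the absence of any loss. Distributional composition for quantum algorithms is studied in [BDE26].

**Simulation arguments.** Answering queries without looking at the label for as long as possible is an idea from the composition theorem of Gavinsky, Lee, Santha and Sanyal [GLSS19]. Ben-David and Blais [BDB20] instead simulate with noisy queries to the label. These results concern worst-case randomized query complexity.

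**Couplings of interactive systems.** Label-independent mass also appears in the work of Maurer, Pietrzak and Renner [MPR07] and of Lanzenberger and Maurer [LM20]. The latter couple two interactive systems optimally for a fixed number of queries, and item 1 of Corollary 1 can also be derived from such a coupling. Our reserves extend this idea to expected cost and to all error levels simultaneously.

Priced queries were introduced by Charikar et al. [CFG+02]. Lemma 1 below is a finite variant of the classical characterization of stochastic orders by transport [Str65].

## 4 Discussion and future work

Theorem 1 determines exactly what the mean and tradeoff of $f$ imply about the hardness of $g\circ f$. It does not determine the complexity of $g\circ f$ for each individual $f$, and it says nothing about circuits. It would be interesting to know which other models have an easiest inner function.

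Corollary 3 is a reduction and does not by itself give a polynomial-query tester. We do not resolve the adaptive query complexity of tolerant junta testing under the uniform distribution. For constant additive error, the lower bound of [CP23] is polynomial in $r$, while the upper bound of [CPS25] is $2^{\tilde O(r^{1/3})}$.

## 5 Preliminaries

**Noise stability.** For $\rho\in[0,1]$, we write $\mathrm{Stab}_{\mu,\rho}(g)=\mathbb E[g(\mathbf y)g(\mathbf z)]$. Here the pairs $(\mathbf y_i,\mathbf z_i)$ are independent, both entries have mean $\mu$, and $\Pr[\mathbf y_i\ne\mathbf z_i]=(1-\rho)(1-\mu^2)/2$. In the $\mu$-biased Fourier basis it equals $\sum_S\rho^{|S|}\hat g(S)^2$, so it is nondecreasing in $\rho$ [OD14].

**Histories.** We assume that trees never repeat a query. A *history* $h$ is a sequence of queries to one block together with their answers. For $b\in\{\pm1\}$, define
$$P(h,b)=\Pr_{\mathbf x\sim\mathcal D}[\mathbf x\text{ agrees with }h\text{ and }f(\mathbf x)=b],$$
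$$P(h)=P(h,1)+P(h,-1),\qquad\mathrm{ov}(h)=2\min_bP(h,b).$$
An optimally labeled leaf $h$ contributes $\mathrm{ov}(h)/2$ to the error. When the next query is understood, $h^+$ and $h^-$ denote the two extensions of $h$.

**General costs.** We allow querying coordinate $j$ after history $h$ to cost any amount $c(h,j)\ge0$, and $\mathrm{cost}(T)$ is the expected total. In a tree on $k$ blocks, each query is charged according to the history of its own block. The default is $c\equiv1$.

**Definition ($\boldsymbol\tau$-hardness).** For $\boldsymbol\tau\ge0$ with finite support, $f$ is *$\boldsymbol\tau$-hard* if
$$\mathrm{cost}(T)+2\theta\,\mathrm{err}(T)\ge\mathbb E[\min(\theta,\boldsymbol\tau)]\qquad\text{for all trees }T\text{ and all }\theta>0.$$

Taking $T$ constant and $\theta$ small shows that $\Pr[\boldsymbol\tau>0]\le1-|\mu|$. By definition, $f$ is $\boldsymbol\tau_f$-hard for unit costs.

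**Fact 1.** *Let $\varphi$ be concave, nondecreasing and piecewise linear on $[0,L]$, with $\varphi(0)=0$. Then $\varphi(x)=\sum_\theta\gamma_\theta\min(\theta,x)$ for finitely many $\theta>0$ and $\gamma_\theta>0$, where $\sum_\theta\gamma_\theta$ is the slope of $\varphi$ at $0$. The same holds on $[0,\infty)$ if $\varphi$ is eventually constant.*

Indeed, extend $\varphi$ by a constant beyond $L$ and let $\gamma_\theta$ be the drop in slope at $\theta$.

## 6 A lossless composition theorem for decision trees

**Theorem 3 (Generalization of Theorem 1, Part I).** *Let $f$ be $\boldsymbol\tau$-hard for the costs $c$, and let $T$ be a decision tree on $k$ blocks. There is a priced algorithm that outputs a leaf of $T$ such that:*

1. *its output and $\mathbf y$ have the same joint distribution as the leaf reached by $\mathbf x\sim\mathcal D^k$ and the labels $(f(\mathbf x^{(i)}))_{i\in[k]}$;*
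2. *its expected payment is at most $\mathrm{cost}(T)$;*
3. *it pays for $\mathbf y_i$ only while simulating a query of positive cost to block $i$.*

Part I follows by taking $\boldsymbol\tau=\boldsymbol\tau_f$ and outputting the label of the leaf. By averaging, it suffices to prove Theorem 3 for deterministic $T$.

### 6.1 Reserves

For a history $h$ and $\theta\ge0$, define
$$C_h(\theta)=\min_{T'}\Big\{\sum_{\text{internal nodes }v}P(v)\,c(v,j_v)+\theta\sum_{\text{leaves }v}\mathrm{ov}(v)\Big\}.$$
The minimum is over deterministic one-block trees $T'$ rooted at $h$, and $j_v$ is the query made at $v$. One may stop at once, or query $j$ and then continue optimally. Hence
$$C_h(\theta)\le\theta\,\mathrm{ov}(h)\qquad\text{and}\qquad C_h(\theta)\le P(h)c(h,j)+C_{h^+}(\theta)+C_{h^-}(\theta).\tag{1}$$

The function $C_h$ is a minimum of finitely many nondecreasing affine functions, and $C_h(0)=0$. It is bounded, since one may query every coordinate. So Fact 1 applies to it.

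A *reserve* is a vector $W=(W_a)$ of nonnegative masses indexed by the positive values $a$ of $\boldsymbol\tau$. We write $|W|=\sum_aW_a$. The reserve is *feasible at $h$* if
$$\sum_aW_a\min(\theta,a)\le C_h(\theta)\qquad\text{for all }\theta>0.$$
Taking $\theta$ small and using (1), feasibility implies
$$|W|\le\mathrm{ov}(h).\tag{2}$$
Since $f$ is $\boldsymbol\tau$-hard, the reserve $W_a=\Pr[\boldsymbol\tau=a]$ is feasible at the empty history.

**Lemma 1 (Splitting a reserve).** *Let $W$ be feasible at $h$, and let $j$ be a query. There are reserves $O$, $W^+$, $W^-$ with $W=O+W^++W^-$ such that $W^\pm$ is feasible at $h^\pm$ and*
$$\sum_aa\,O_a\le P(h)c(h,j).$$

*Proof.* Let $\Gamma=P(h)c(h,j)$. By Fact 1, write
$$C_{h^\pm}(\theta)=\sum_{\ell\in L^\pm}K_\ell\min(\theta,\sigma_\ell)$$
with disjoint index sets $L^+$ and $L^-$.

An *allocation* writes each $W_a$ as $O_a+\sum_\ell\pi_{a\ell}$ with nonnegative terms, where $\ell$ ranges over $L^+\cup L^-$. We seek an allocation satisfying
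$$\sum_aaO_a\le\Gamma,\qquad\sum_a\pi_{a\ell}\le K_\ell,\qquad\sum_aa\pi_{a\ell}\le K_\ell\sigma_\ell\quad\text{for all }\ell.\tag{3}$$
Given one, set $W^\pm_a=\sum_{\ell\in L^\pm}\pi_{a\ell}$. These reserves are feasible, because for each $\ell$,
$$\sum_a\pi_{a\ell}\min(\theta,a)\le\min(\theta K_\ell,\,K_\ell\sigma_\ell)=K_\ell\min(\theta,\sigma_\ell).$$

Suppose no allocation satisfies (3). By Farkas' lemma, some nonnegative combination of the constraints in (3) is violated by every allocation. Let its coefficients be $\beta$, $\alpha_\ell$ and $\beta_\ell$ respectively, and define
$$\varphi(a)=\min\Big\{\beta a,\ \min_\ell(\alpha_\ell+\beta_\ell a)\Big\}.$$
Apply this to the allocation that sends each $W_a$ entirely to a destination attaining the minimum. We obtain
$$\sum_aW_a\varphi(a)\ >\ \beta\Gamma+\sum_\ell K_\ell(\alpha_\ell+\beta_\ell\sigma_\ell)\ \ge\ \beta\Gamma+\sum_\ell K_\ell\varphi(\sigma_\ell).\tag{4}$$

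The function $\varphi$ satisfies the hypotheses of Fact 1, and its slope at $0$ is at most $\beta$. So on an interval containing all the $a$ and $\sigma_\ell$, we have $\varphi=\sum_\theta\gamma_\theta\min(\theta,\cdot)$ with $\sum_\theta\gamma_\theta\le\beta$. Feasibility of $W$ and (1) now give
$$\sum_aW_a\varphi(a)\le\sum_\theta\gamma_\theta C_h(\theta)\le\sum_\theta\gamma_\theta\Big(\Gamma+\sum_\ell K_\ell\min(\theta,\sigma_\ell)\Big)\le\beta\Gamma+\sum_\ell K_\ell\varphi(\sigma_\ell).$$
This contradicts (4). ∎

Applying Lemma 1 recursively from the empty history, we fix a feasible reserve $W(h)$ for every history $h$. We also fix the corresponding vector $O=O(h,j)$ for every next query $j$.

### 6.2 The simulation

*Proof of Theorem 3.* Define
$$U(h,b)=P(h,b)-\tfrac12|W(h)|,$$
which is nonnegative by (2).

Each block has its own simulator, using independent randomness. A block is *open* if its label has been bought and *closed* otherwise. Blocks of price $0$ are opened at the start. On query $j$ after history $h$, the simulator acts as follows.

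1. A closed block of price $a$ answers $\pm1$ and stays closed with probability $W_a(h^\pm)/W_a(h)$. With the remaining probability $O_a/W_a(h)$, it buys its label and becomes open.
2. An open block with label $b$, including one that has just been opened, answers $\pm1$ with probability proportional to $U(h^\pm,b)$.

We claim that when a simulator is asked the queries of $h$ in order,
$$\Pr[\text{answers as in }h,\ \text{closed},\ \text{price }a,\ \text{label }b]=\tfrac12W_a(h),$$
$$\Pr[\text{answers as in }h,\ \text{open},\ \text{label }b]=U(h,b).$$
In particular, states in which a rule would divide by zero have probability zero.

Both identities hold at the empty history by the definition of the priced model. Step 1 preserves the first identity, since it does not depend on the label. The mass with label $b$ that enters step 2 is
$$U(h,b)+\tfrac12|O|=P(h,b)-\tfrac12|W(h^+)|-\tfrac12|W(h^-)|=U(h^+,b)+U(h^-,b).$$
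So step 2 preserves the second identity, and the claim follows by induction. Summing the identities, the simulator produces history $h$ with label $b$ with probability exactly $P(h,b)$.

Now run $T$ against the $k$ simulators. A node $v$ of $T$ determines histories $h_1,\dots,h_k$, and it is reached exactly when each simulator answers as in its history. By independence,
$$\Pr[v\text{ is reached and }\mathbf y=y]=\prod_iP(h_i,y_i).$$
This is also the probability of the corresponding event under $\mathcal D^k$, which proves item 1.

If $v$ queries coordinate $j$ of block $i$, the expected payment made at $v$ is
$$\Big(\prod_{i'\ne i}P(h_{i'})\Big)\sum_aa\,O_a(h_i,j)\ \le\ \Pr[v\text{ is reached}]\cdot c(h_i,j).$$
This proves item 3, and summing over $v$ proves item 2. ∎

### 6.3 Optimality

*Proof of Theorem 1, Part II.* Let $\boldsymbol\tau=\boldsymbol\tau_f$. An input to $f_M$ consists of a header, whose length does not depend on $M$, and a uniformly random string. The header encodes a price $a$ drawn from $\boldsymbol\tau$.

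- If $a=0$, the header also contains the value of $f_M$, distributed as $\mathbf y_i$ given $\boldsymbol\tau_i=0$.
- If $a>0$, then $f_M$ is the parity of the first $\lceil Ma\rceil$ bits of the string.

Condition on a price $a>0$, and suppose a tree reads all $\lceil Ma\rceil$ relevant bits with probability $\lambda$. Its conditional cost is at least $\lambda Ma$, and its conditional error is at least $(1-\lambda)/2$. So its conditional value of $\mathrm{cost}+2\theta\,\mathrm{err}$ is at least $\min(\theta,Ma)$. Hence $f_M$ is $M\boldsymbol\tau$-hard.

Conversely, a tree can read all the headers and then follow any priced algorithm. Together with Theorem 3, this gives
$$M\cdot\overline D_{\mu,\boldsymbol\tau}(g,\varepsilon)\ \le\ \overline D_{\mathcal D_M^k}(g\circ f_M,\varepsilon)\ \le\ M\cdot\overline D_{\mu,\boldsymbol\tau}(g,\varepsilon)+O_{\boldsymbol\tau}(k),$$
which proves the second limit.

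For the first limit, take $g$ to be the identity on one bit. The least value of $\text{payment}+2\theta\,\mathrm{err}$ over priced algorithms is $\mathbb E[\min(\theta,\boldsymbol\tau)]$. Thus $\overline D_{\mu,\boldsymbol\tau}(\mathrm{id},\cdot)$ and $\overline D_{\mathcal D}(f,\cdot)$ are convex, nonincreasing, piecewise linear functions with the same supporting lines. They are therefore equal. ∎

## 7 Consequences for noise stability

Suppose $\boldsymbol\tau$ has a single positive value, taken with probability $p$. Let $\mathbf N$ be the number of erased bits bought in the simulation. We may stop and guess at random just before $\mathbf N$ would exceed $q$. Hence
$$\text{advantage of }T\ \le\ A_p(g,q)+\Pr[\mathbf N>q].\tag{5}$$

### 7.1 Arbitrary outer functions

**Lemma 2.** *We have $A_p(g,0)\le\sqrt{\mathrm{Stab}_{\mu,1-p}(g)}$, and $A_p(g,q)\le2\sqrt{\mathrm{Stab}_{\mu,1-p/q}(g)}$ for $q\ge2$.*

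*Proof.* Let $\mathbf g'$ be the restriction of $g$ obtained by fixing the unerased bits. Its remaining inputs are uniform.

Resampling each erased bit with probability $\lambda\in[0,1]$ preserves the mean of each coordinate, and changes that coordinate with probability $p\lambda/2$. Since $p\le1-|\mu|\le1-\mu^2$,
$$\mathbb E[\mathrm{Stab}_{0,1-\lambda}(\mathbf g')]=\mathrm{Stab}_{\mu,\,1-p\lambda/(1-\mu^2)}(g)\le\mathrm{Stab}_{\mu,1-p\lambda}(g).$$

With no queries, the best advantage on $\mathbf g'$ is $|\widehat{\mathbf g'}(\emptyset)|=\sqrt{\mathrm{Stab}_{0,0}(\mathbf g')}$.

With $q$ queries, the expected output is a polynomial of degree at most $q$ with values in $[-1,1]$. By Cauchy–Schwarz and $(1-1/q)^q\ge\frac14$, its advantage is at most
$$\Big(\sum_{|S|\le q}\widehat{\mathbf g'}(S)^2\Big)^{1/2}\le2\sqrt{\mathrm{Stab}_{0,1-1/q}(\mathbf g')}.$$
Both claims now follow from Jensen's inequality. ∎

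*Proof of Corollary 1.* Call a history $h$ *cheap* if it has fewer than $s$ queries (for item 1), or if $P(h)\ge2n/s$ (for item 2). Let $c(h,j)=0$ for cheap $h$, and $c(h,j)=1$ otherwise.

Consider a tree that queries only at cheap histories. For item 1, it has depth at most $s$. For item 2, it has at most $s/2n$ internal nodes on each of $n$ levels, and hence at most $s$ leaves. In both cases its error is at least $\varepsilon$.

Any one-block tree $T'$ can be put in this form by guessing at random in place of its first query of positive cost. This increases the error by at most $\mathrm{cost}(T')/2$. So $\mathrm{cost}(T')+2\,\mathrm{err}(T')\ge2\varepsilon$, and therefore
$$\mathrm{cost}(T')+2\theta\,\mathrm{err}(T')\ge2\varepsilon\min(\theta,1).$$
Thus $f$ is $\boldsymbol\tau$-hard, where $\boldsymbol\tau$ is $1$ with probability $2\varepsilon$ and $0$ otherwise.

Now apply Theorem 3, including its item 3.

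- For item 1, every block that is paid for receives more than $s$ queries. So $\mathbf N\le q$.
- For item 2, every block that is paid for has $P(h_i)<2n/s$. So $\mathbf N>q$ can occur only at leaves of probability less than $(2n/s)^{q+1}$. These leaves have total probability at most $2n/s$.

The corollary follows from (5) and Lemma 2. ∎

### 7.2 Symmetric outer functions

**Lemma 3.** *Suppose $c\equiv1$, the only positive price is $s$, and $T$ has depth at most $D$. Then $\mathbb E[(1+\lambda)^{\mathbf N}]\le e^{\lambda D/s}$ for all $\lambda\ge0$.*

*Proof.* Let $B(h)$ be the probability that a simulator answers as in $h$ and has paid for its label. By Lemma 1,
$$B(h^+)+B(h^-)=B(h)+|O|\le B(h)+P(h)/s.$$
Set $Z(h)=P(h)+\lambda B(h)$. Then $Z=1$ at the empty history, and
$$Z(h^+)+Z(h^-)\le(1+\lambda/s)Z(h).$$
By independence of the simulators, $\mathbb E[(1+\lambda)^{\mathbf N}]$ is the sum of $\prod_iZ(h_i)$ over the leaves of $T$. By induction on the depth, this sum is at most $(1+\lambda/s)^D\le e^{\lambda D/s}$. ∎

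*Proof of Corollary 2.* Every tree for $f$ has error above $\varepsilon$ or cost at least $d$. So $\mathrm{cost}+2\theta\,\mathrm{err}\ge\min(2\varepsilon\theta,d)$. That is, $f$ is $\boldsymbol\tau$-hard, where $\boldsymbol\tau$ is $d/(2\varepsilon)$ with probability $2\varepsilon$ and $0$ otherwise.

Let $m=2\varepsilon k$ and $q=(1-\delta/2)m$. Apply Lemma 3 with $\lambda=\delta/2$, and use $\ln(1+\lambda)\ge\lambda-\lambda^2/2$. This gives
$$\Pr[\mathbf N>q]\le\exp\big(\lambda(1-\delta)m-q\ln(1+\lambda)\big)\le e^{-\delta^2m/8}.$$

It remains to bound $A_{2\varepsilon}(g,q)$. Mark each erased position independently with probability $\delta/4$. The number of unmarked erased positions is binomial with mean $(1-\delta/4)m$. By the Chernoff bound, it is less than $q$ with probability at most $e^{-\delta^2m/32}$.

Suppose it is at least $q$. The erased bits are independent and uniform, and $g$ is symmetric. So we may redirect the algorithm's $j$th read to the $j$th unmarked erased position without changing its advantage. The algorithm then never reads a marked bit. The marked bits are erasures of rate $\delta\varepsilon/2$, so
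$$A_{2\varepsilon}(g,q)\le A_{\delta\varepsilon/2}(g,0)+e^{-\delta^2m/32}.$$
Combining this with (5) and Lemma 2 completes the proof. ∎

## 8 Gap-free boosting of junta testers

We store the $t$ copies of each variable in one long *bundle* of bits. The copies are read off by a random linear map, as in standard seeded extractors for bit-fixing sources. A junta will learn about a variable only by reading nearly all of its bundle.

**Fact 2 ([AGHP92]).** *For all $m$ and $N$ there is an explicit map $\{0,1\}^{2m}\to\mathbb F_2^N$ such that, on a uniform seed, every nontrivial character of the output has expectation at most $N/2^m$ in absolute value.*

*Proof of Theorem 2.*

**Parameters.** Let $u$ be the least positive integer with $2^u\ge2^{t+1}(r+1)(r+4)u/\eta$, so that $u=O(t+\log(r/\eta))$. Set
$$B=(r+5)u,\qquad R=rB+4u=(r+1)(B-u).$$
Then $2^{t+1-u}R\le\eta$ and $tB\le2^u$.

Fact 2 with $m=2u$ gives matrices $A_\sigma\in\mathbb F_2^{t\times B}$, indexed by $\sigma\in\{0,1\}^{4u}$, with bias at most $2^{-u}$. Fix a set $V\subseteq[B]$ with $|V|\ge u$. For each nonzero $w\in\mathbb F_2^t$,
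$$\Pr_\sigma[w^\top A_\sigma\text{ vanishes on }V]=2^{-|V|}\sum_{v\in\mathbb F_2^V}\mathbb E_\sigma\big[(-1)^{w^\top A_\sigma v}\big]\le2^{1-u}.$$
Consequently,
$$\Pr_\sigma[\text{the columns of }A_\sigma\text{ in }V\text{ do not span }\mathbb F_2^t]\le2^{t+1-u}.\tag{6}$$
Replace every $A_\sigma$ of rank less than $t$ by a fixed matrix of rank $t$. This preserves (6).

**Construction.** Identify input bits with elements of $\mathbb F_2$. An input to $F$ consists of a seed $\sigma$ and bundles $X_1,\dots,X_n\in\mathbb F_2^B$. It encodes strings $x^{(1)},\dots,x^{(t)}$ through
$$\big(x_i^{(1)},\dots,x_i^{(t)}\big)=A_\sigma X_i.$$
We set $F=\prod_{l=1}^tf(x^{(l)})$.

To sample from $\mathcal D'$, draw $\sigma$ uniformly and draw $(x^{(l)})_l$ from $\mathcal D^t$. Then draw each $X_i$ uniformly subject to its equation. Every $A_\sigma$ is surjective, so this is well defined, and $\mathcal D'$ is uniform when $\mathcal D$ is.

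For $J\subseteq[n]$, let $a_J=\mathbb E\big|\mathbb E[f(\mathbf x)\mid\mathbf x_J]\big|$. Then $\mathrm{Adv}_{\mathcal D}(f,r)=\max_{|J|\le r}a_J$. By independence, the best advantage on $F$ given $(x_J^{(l)})_{l\le t}$ is exactly $a_J^t$.

**Lower bound.** The seed and the bundles of an optimal $J$ comprise at most $R$ bits, and they determine $(x_J^{(l)})_l$.

**Upper bound.** Fix an $R$-junta. Let $J$ be the set of bundles in which it leaves fewer than $u$ bits unread. Then $|J|\le r$, since otherwise the junta would read more than $(r+1)(B-u)=R$ bits.

The junta touches at most $R$ bundles outside $J$. Call $\sigma$ *good* if, in each of these bundles, the columns of $A_\sigma$ at the unread positions span $\mathbb F_2^t$. By (6) and a union bound, $\sigma$ is good with probability at least $1-\eta$.

Given a good $\sigma$, the bits read from bundles outside $J$ are uniform and independent of the strings $x^{(l)}$. The junta is then a randomized function of $(x_J^{(l)})_l$, so its advantage is at most $a_J^t$. Its overall advantage is therefore at most $a_J^t+\eta$. ∎

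*Proof of Corollary 3.* By the choice of $c$, the number $\eta=\frac12\big((1-2\beta)-(1-2\alpha)^c\big)$ is positive. Let
$$t=\left\lfloor\frac{\ln(1-2\alpha)}{\ln(1-2\varepsilon)}\right\rfloor=O(1/\varepsilon).$$
Run the given tester on $(F,\mathcal D')$ with junta size $R$.

In the Yes case, $\mathrm{Adv}_{\mathcal D'}(F,R)\ge(1-2\varepsilon)^t\ge1-2\alpha$.

In the No case, $\mathrm{Adv}_{\mathcal D'}(F,R)\le(1-2c\varepsilon)^t+\eta$. As $\varepsilon\to0$, this bound tends to $(1-2\alpha)^c+\eta<1-2\beta$.

So the tester is correct for all sufficiently small $\varepsilon$, and it makes $t\cdot Q(R)$ queries to $f$. ∎
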